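\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\ddb}{i\partial\bar\partial}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\title{On sections of Strominger--Yau--Zaslow fibrations}
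\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Strominger--Yau--Zaslow conjecture predicts that a Calabi--Yau threefold near a large complex structure limit is fibred by special Lagrangian tori. In Gross's formulation for simply connected threefolds, the fibration is further predicted to have a section, which plays the role of the structure sheaf of the mirror.

We disprove the prediction of a section. We construct a large complex structure limit of simply connected threefolds whose vanishing torus is divisible in integral homology. For every K\"ahler class, we then find open sets of complex structures arbitrarily near the limit on which no special Lagrangian fibration with fibre class proportional to this torus has a continuous section. We also realise divisibility by $2,3,4$ and $6$ in maximal degenerations.
\end{abstract}

\maketitle

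\section{Introduction}

The conjecture of Strominger--Yau--Zaslow \cite{SYZ} explains mirror symmetry as a duality between torus fibrations. A Calabi--Yau manifold near a large complex structure limit should be fibred by special Lagrangian tori, and the fibres, equipped with flat connections, should correspond to the points of the mirror. The limit determines the class of the fibres up to scale: it should span the lowest step $W_0$ of the monodromy weight filtration.

The second basic object in this picture is a \emph{section} of the fibration, which corresponds to the structure sheaf of the mirror. Gross conjectured in 1997 that, near any large complex structure limit of \emph{simply connected} Calabi--Yau threefolds, for a dense set of complex structures and a general K\"ahler class, there is a special Lagrangian fibration over $S^3$ with fibre class in $W_0$ which has a topological section \cite[Conjecture 3.2]{GrossI}. He also asked that the fibration be smooth, which is no longer expected following Joyce \cite{Joyce}. The existence of a section is a separate matter, as it makes sense however singular the fibration is.

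Our aim is to show that sections need not exist. We allow continuous fibrations with arbitrary singular fibres (Definition \ref{def:fibration}), and special Lagrangians are always taken with respect to the Ricci-flat metric. We write $\HH$ for the upper half-plane.

\begin{theorem}\label{intromain}
There is a family $X_\tau$, $\tau\in\HH^3$, of simply connected Calabi--Yau threefolds with $h^{2,1}=3$, having a large complex structure limit at $\tau=(i\infty,i\infty,i\infty)$, with the following property.

Let $\alpha$ be a class which is K\"ahler on some member of the family. Then there are $\tau$ with $\min_j\Im\tau_j$ arbitrarily large such that, for all $(\tau',\alpha')$ in a neighbourhood of $(\tau,\alpha)$, the class $\alpha'$ is K\"ahler on $X_{\tau'}$ and no special Lagrangian fibration of $(X_{\tau'},\alpha')$ with fibre class in $W_0$ has a continuous section.
\end{theorem}

As the failure occurs on open sets, and near every K\"ahler class, it is not avoided by choosing the complex structure and K\"ahler class generically.

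\begin{corollary}
The section predicted by \cite[Conjecture 3.2]{GrossI} does not exist in general, even if the fibration is only required to be continuous.
\end{corollary}

The obstruction comes from the \emph{vanishing torus} $T$ of the degeneration, whose class spans $W_0$. In our example $[T]$ is divisible by two in $H_3(X,\Z)$. Since $\chi(\mathcal O_Y,\mathcal O_y)=1$ for a point $y$ of a projective manifold $Y$, no integral mirror correspondence respecting the pairings can send $\mathcal O_y$ to $T$. Higher divisibility also occurs, and rules out multisections of small degree.

\begin{theorem}\label{introdihedral}
For each $m\in\{2,3,4,6\}$ there is a maximal degeneration $X_\tau$, $\tau\in\HH$, of simply connected Calabi--Yau threefolds such that:
\begin{enumerate}[(i)]
\item the vanishing torus is divisible by $m$ in $H_3(X_\tau,\Z)$;
\item for every class $\alpha$ which is K\"ahler on some member, there are $\tau$ with $\Im\tau$ arbitrarily large such that $\alpha$ is K\"ahler on $X_\tau$ and the following holds on $(X_\tau,\alpha)$ and on all of its sufficiently small deformations. If $f$ is a special Lagrangian fibration with fibre class in $W_0$, then the degree of $f$ on any integral $3$-cycle is either zero or at least $m$ in absolute value.
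\end{enumerate}
\end{theorem}

Our threefolds are crepant resolutions of finite quotients of abelian threefolds. The group is generated by elements with fixed points, in a way which makes the quotient simply connected. It also contains a subgroup which preserves a vanishing torus and acts freely on it, and this gives the divisibility.

Divisibility alone does not prove the theorems, since one must still exclude a fibration whose fibre class is a \emph{fraction} of $[T]$. This takes up most of the paper. Working on the abelian threefold, we find a region in which the Ricci-flat metric is comparable to a collapsing flat metric. A special Lagrangian of small volume meeting the middle of this region cannot leave it, and so its class is an integral multiple of $[T]$. The K\"ahler class is arbitrary, so the metric is not a small perturbation of the flat orbifold metric, and its potential has logarithmic poles of a definite size.

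The strategy of passing from uniform estimates on potentials to estimates on metrics, through Savin's theorem \cite{Savin}, is due to Li \cite{LiFermat}; see \cite{LiSurvey} for its role in the weak metric form of the conjecture. We give a direct proof of the special case that we need, valid also for irrational classes. It combines the attenuation of singularities of Kiselman and Demailly \cite{Kiselman,Demailly} with B\l ocki's use of the Alexandrov maximum principle \cite{Blocki}.

Special Lagrangian fibrations on quotient threefolds go back to Gross--Wilson \cite{GW}, and special Lagrangian tori on a Kummer threefold were constructed by Lu \cite{Lu}. The quotient used for Theorem \ref{intromain} is of the kind classified by Donagi--Wendland \cite{DW}. Gross himself cautioned, on the basis of lattice-polarised K3 surfaces, that not every special Lagrangian torus fibration should have a section \cite[Remark 3.5]{GrossI}. What we add is an obstruction in the setting of his conjecture which applies to all fibrations with fibre class in $W_0$ at once. We do not address whether fibrations without a section exist on our threefolds, and we make no claim about their other large complex structure limits.

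\section{Special Lagrangian fibrations and torus quotients}

A \emph{Calabi--Yau threefold} is a smooth complex projective threefold $X$ with trivial canonical bundle and $H^1(X,\mathcal O_X)=0$. In particular $H^2(X,\mathcal O_X)=0$.

\subsection{Special Lagrangian fibrations}

Each K\"ahler class $\alpha$ on $X$ contains a unique Ricci-flat metric $\omega$ \cite{Yau}. By the implicit function theorem it depends continuously, in the smooth topology, on the complex structure and on $\alpha$. We scale the holomorphic volume form $\Omega$ so that $\Re\Omega$ is a calibration. A compact submanifold $L$ is \emph{special Lagrangian} if it is calibrated by $\Re(e^{i\theta}\Omega)$ for some $\theta$. It is then minimal, and \cite{HL}
\begin{equation}\label{eq:calibration}
\Vol(L)=\Big|\int_L\Omega\Big|.
\end{equation}
The notion is unchanged on rescaling $\omega$.

\begin{definition}\label{def:fibration}
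A \emph{special Lagrangian fibration} of $(X,\alpha)$ is a continuous map $f\colon X\to B$ to a closed connected oriented $3$-manifold, for which there is an open set $B_0\subset B$ such that:
\begin{enumerate}[(i)]
\item over $B_0$, the map $f$ is a fibre bundle whose fibres are compact connected special Lagrangian submanifolds;
\item $f^{-1}(B_0)$ is dense in $X$.
\end{enumerate}
\end{definition}

Condition (ii) is automatic for a smooth map with $3$-dimensional fibres and $B_0$ dense, since such a map is a submersion on a dense open set.

For a fibre $L$ over $B_0$, the pullback of the generator of $H^3(B,\Z)$ is Poincar\'e dual to $\pm[L]$. We call $[L]$ the \emph{fibre class}. The degree of $f$ on a $3$-cycle $Z$ is thus $\pm Z\cdot[L]$, and a continuous section gives a $3$-cycle of degree one.

\subsection{Large complex structure limits}

A family of Calabi--Yau threefolds over a punctured disc, with unipotent monodromy $\exp N$ on $H^3(X,\Q)$, is a \emph{maximal degeneration} if $N^3\neq0$. The lowest step $W_0$ of the weight filtration is the image of $N^3$, and is a line since $h^{3,0}=1$. We also view $W_0$ inside $H_3(X,\Q)$ by Poincar\'e duality.

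\begin{definition}[{\cite{Morrison}, \cite[Definition 3.1]{GrossI}}]\label{def:lcsl}
Consider a locally complete family over a base of dimension $h=h^{2,1}$, compactified by a simple normal crossings divisor. A point on $h$ boundary components is a \emph{large complex structure limit} if:
\begin{enumerate}[(i)]
\item the local monodromies are unipotent, with logarithms $N_1,\dots,N_h$;
\item the weight filtration of $\sum_jN_j$ has $\dim W_0=\dim W_1=1$ and $\dim W_2=1+h$;
\item the maps $N_j\colon W_2/W_0\to W_0$ are linearly independent.
\end{enumerate}
\end{definition}

\subsection{Resolved torus quotients}\label{sec:quotients}

Let $A=(\R/\Z)^3\times(\R/\Z)^3$, with coordinates $(x,y)$. Let $G$ be a finite group of transformations of $A$ of the form
$$g(x,y)=(R_gx+a_g,\ R_gy+b_g),\qquad R_g\in\SL_3(\Z),\quad a_g,b_g\in(\Q/\Z)^3.$$

\begin{definition}
We call $G$ \emph{admissible} if:
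\begin{enumerate}[(i)]
\item the $R_g$ have no common nonzero fixed vector;
\item the induced action on the $y$-torus is faithful;
\item the stabiliser of each point of $A$ is trivial, $\Z/2$ or $(\Z/2)^2$.
\end{enumerate}
\end{definition}

Fix an admissible group. Let $\cH\subset\HH^3$ be the set of $\tau$ such that $\diag(\tau)$ commutes with every $R_g$. It is defined by equations $\tau_j=\tau_k$, so is a product of half-planes. For $\tau\in\cH$, the coordinates $z_j=x_j+\tau_jy_j$ identify $A$ with a product of elliptic curves $A_\tau=E_{\tau_1}\times E_{\tau_2}\times E_{\tau_3}$. The group $G$ acts holomorphically and preserves $dz_1\wedge dz_2\wedge dz_3$.

We let $X_\tau$ be the blowup of $A_\tau/G$ along its reduced singular locus, and write $E=\sum_jE_j$ for the exceptional divisor. Near a point with nontrivial stabiliser, choose linear coordinates $z$ diagonalising the stabiliser. For $\Z/2$, acting by $\diag(-1,-1,1)$, the blowup has charts
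\begin{equation}\label{eq:chart1}
(z_1^2,\ z_2/z_1,\ z_3),\qquad (z_2^2,\ z_1/z_2,\ z_3).
\end{equation}
For $(\Z/2)^2$ the ideal blown up is $(z_1z_2z_3,z_1^2z_2^2,z_2^2z_3^2,z_3^2z_1^2)$, and the charts are
\begin{equation}\label{eq:chart2}
\Big(z_1^2,\ z_2^2,\ \frac{z_3}{z_1z_2}\Big)\ \text{ and its permutations},\qquad
\Big(\frac{z_2z_3}{z_1},\ \frac{z_3z_1}{z_2},\ \frac{z_1z_2}{z_3}\Big).
\end{equation}
In each chart $dz_1\wedge dz_2\wedge dz_3$ is a constant multiple of the coordinate volume form. By (i) there are no invariant holomorphic $1$-forms, so $X_\tau$ is a Calabi--Yau threefold.

The $X_\tau$ form a smooth projective family over $\cH$, which we use to identify their cohomology groups. We write $S\subset A$ for the set of points with nontrivial stabiliser, which is a finite union of elliptic curves, and
$$\pi\colon A\setminus S\to X_\tau\setminus E$$
for the resulting Galois cover.

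\begin{lemma}\label{lem:pi1}
Let $\Gamma$ be the group of affine transformations of $\C^3$ lifting elements of $G$. If $\Gamma$ is generated by elements having a fixed point, then $X_\tau$ is simply connected.
\end{lemma}

\begin{proof}
By Armstrong \cite{Armstrong}, the fundamental group of $\C^3/\Gamma$ is the quotient of $\Gamma$ by the subgroup generated by such elements. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kollar}.
\end{proof}

\subsection{The vanishing torus}

Let $\Sigma$ be the set of points of the $y$-torus with nontrivial stabiliser. Since the action is faithful and preserves orientation, $\Sigma$ is a finite union of circles, and its complement is connected. It contains the projection of $S$.

\begin{definition}
The \emph{vanishing torus} $T\subset X_\tau$ is the image under $\pi$ of $(\R/\Z)^3\times\{y\}$, for $y\notin\Sigma$.
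\end{definition}

This is an embedded torus whose class is independent of $y$. It is the usual vanishing torus, on which the coordinates $e^{2\pi iz_j}$ have constant modulus.

\begin{lemma}\label{lem:W0}
The family $X_{(\tau,\tau,\tau)}$, with $\Im\tau\to\infty$, is a maximal degeneration, and $W_0=\Q[T]$.
\end{lemma}

\begin{proof}
The family is invariant under $\tau\mapsto\tau+k$, with unipotent monodromy, for $k$ sufficiently divisible. Pullback embeds $H^3(A,\Q)^G=H^3(A/G,\Q)$ in $H^3(X_\tau,\Q)$, since $A/G$ is a rational homology manifold. On $H^1(A,\Q)$ we have $N(dx_j)=\pm k\,dy_j$ and $N(dy_j)=0$. Hence $N^3(dx_1\wedge dx_2\wedge dx_3)$ is a nonzero multiple of $dy_1\wedge dy_2\wedge dy_3$. The latter class is represented by an invariant bump form on the $y$-torus supported near a free orbit, and this descends to a multiple of a Thom form of $T$.
\end{proof}

\begin{lemma}\label{lem:divisible}
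Suppose that the stabiliser $G_*$ of a point $y_*$ of the $y$-torus has order $m$ and acts freely on $(\R/\Z)^3\times\{y_*\}$. Then $[T]$ is divisible by $m$ in $H_3(X_\tau,\Z)$.
\end{lemma}

\begin{proof}
An element fixing a point of this torus lies in $G_*$, so the torus is disjoint from $S$. It is therefore homologous in $A\setminus S$ to the nearby tori, and its pushforward under $\pi$ is $[T]$. The map $\pi$ restricts on it to an $m$-fold cover of its quotient by $G_*$. This quotient is a closed oriented manifold, since $\det R_g=1$.
\end{proof}

For a flat orbifold metric on $A_\tau/G$, the quotient appearing in this proof is a special Lagrangian fibre of multiplicity $m$.

\subsection{Two analytic results}

We abbreviate plurisubharmonic to psh, and write $u_{j\bar k}$ for the complex Hessian of $u$.

\begin{theorem}[Kiselman \cite{Kiselman}]\label{thm:kiselman}
Let $h(w,\zeta)$ be psh on $\C^3\times\{\Re\zeta<\zeta_0\}$ and independent of $\Im\zeta$. Then $\inf_\zeta h(w,\zeta)$ is psh or identically $-\infty$.
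\end{theorem}

The next statement is Savin's small perturbation theorem for the complex Monge--Amp\`ere equation, followed by Schauder estimates, as in \cite{LiFermat}.

\begin{theorem}[Savin \cite{Savin}]\label{thm:savin}
There are $\delta_0\in(0,1)$ and $C_0>0$ with the following property. Let $u$ be a smooth psh function on the unit ball of $\C^3$ with
$$\det(4u_{j\bar k})=1,\qquad \big|u(\zeta)-\tfrac12|\Im\zeta|^2\big|\leq\delta_0.$$
Then $\frac12 I\leq(4u_{j\bar k})\leq2I$ and $\|u\|_{C^4}\leq C_0$ on the ball of radius $1/4$.
\end{theorem}

\section{Special Lagrangians near the limit}

In this section we prove the following general result, from which the theorems of the introduction will follow by choosing the group.

\begin{theorem}\label{thm:main}
Let $G$ be admissible, let $\lambda\in\R^3_{>0}$ satisfy $i\lambda\in\cH$, and let $s$ run through a sequence tending to infinity. Suppose that $\alpha$ is K\"ahler on each $X_s:=X_{is\lambda}$.

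Then for all large $s$ there is a nonempty open set $\cU'\subset X_s$ with the following property, both for $(X_s,\alpha)$ and for all sufficiently small deformations of its complex structure and K\"ahler class. If a compact connected special Lagrangian $L$ meets $\cU'$ and $[L]=\mu[T]$ in $H_3(X_s,\Q)$, then $|\mu|\geq1$.
\end{theorem}

It is enough to show that every subsequence has a further subsequence along which the conclusion holds, so we pass to subsequences freely. We use the rescaled coordinates $w=z/s$, in which
$$A_{is\lambda}=\C^3/\Lambda_s,\qquad \Lambda_s=s^{-1}\Z^3+i\diag(\lambda)\Z^3.$$
\emph{Periodic} will mean $\Lambda_s$-periodic. We put $\xi=\Im w=\diag(\lambda)y$, and use the same letters $S\subset\C^3$ and $\Sigma\subset\R^3$ for the preimages of these sets. Thus $\Sigma$ is a closed null set, independent of $s$, which contains $\Im S$. We write $d(w)$ for the minimum of $1$ and the Euclidean distance from $w$ to $S$. Constants $C_s$ may depend on $s$, and all other constants are independent of $s$.

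\subsection{Potentials on the cover}

Let $\omega_s\in\alpha$ be the Ricci-flat metric on $X_s$.

\begin{lemma}\label{lem:potential}
There are a positive definite quadratic form $P$ on $\R^3$, a constant $\kappa>0$ and psh functions $u_s$ on $\C^3$, such that $u_s-P(\xi)$ is periodic and, on $\C^3\setminus S$,
$$\ddb u_s=s^{-1}\pi^*\omega_s,\qquad \det(4(u_s)_{j\bar k})=\kappa,\qquad |\nabla(u_s-P)|\leq C_sd^{-2}.$$
\end{lemma}

\begin{proof}
As $S$ has real codimension four, $H^2(A\setminus S,\R)=H^2(A,\R)$. So $\pi^*\alpha$ is represented by a $G$-invariant form $\eta$ with constant coefficients in $(x,y)$, independent of $s$. The representation $\Lambda^2(\R^3)^*\cong\R^3$ has no invariants. Hence $\eta$ is of type $(1,1)$ and involves only the terms $dx_j\wedge dy_k$. Since $x=s\Re w$, it follows that $\eta=s\,\ddb P(\xi)$ for a quadratic form $P$ independent of $s$.

Invariant local potentials of $\eta$ descend to continuous functions on $X_s$, so $\eta$ defines a closed $(1,1)$-current there. Its class $\beta$ is the pullback of $[\eta]\in H^2(A/G,\R)$. The class $\beta-\alpha$ vanishes on $X_s\setminus E$, so equals $\sum_j\nu_j[E_j]$ for some $\nu_j\in\R$. We may thus write
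$$\omega_s+\sum_j\nu_j[E_j]=\eta+\ddb\phi_s,\qquad u_s=P(\xi)+s^{-1}\pi^*\phi_s.$$
The function $u_s$ is smooth and strictly psh off $S$, and extends as a psh function across this analytic set of codimension two. Averaging $\ddb u_s$ over translations shows that $P$ is positive definite.

Ricci-flatness says that $\det((u_s)_{j\bar k})$ is constant. The torus $\C^3/\Lambda_s$ has volume $s^{-3}\lambda_1\lambda_2\lambda_3$, while the integral of $(s^{-1}\pi^*\omega_s)^3$ is $s^{-3}|G|\alpha^3$. So the constant is independent of $s$.

It remains to bound the gradient near a point of $S$. If $\psi$ is a smooth local potential for $\eta$ invariant under the stabiliser, then by the Poincar\'e--Lelong formula $\phi_s+\psi$ is locally the sum of a smooth function on $X_s$ and a linear combination of the functions $\log|t|$, where $t$ runs through the chart coordinates defining exceptional divisors. It therefore suffices to cover the complement of $S$ by regions on which the coordinates $t$ of a chart satisfy $|t|\leq1$ and $|\nabla t|\leq C_sd^{-2}$, with $|\nabla\log|t||\leq C_sd^{-2}$ for the exceptional ones. We may assume all $|z_j|\leq1$.

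For the first chart of \eqref{eq:chart1} we use the region $|z_2|\leq|z_1|$, where $d\leq C_s|z_1|$. For the first chart of \eqref{eq:chart2} we use $|z_3|\leq|z_1z_2|$. There $d\leq C_s\min(|z_1|,|z_2|)$, and the exceptional coordinates are $z_1^2$ and $z_2^2$. The permuted charts are the same. On the remaining region we have $|z_j|\geq|z_kz_l|$ for all distinct $j,k,l$, and we use the last chart of \eqref{eq:chart2}. The two largest of the $|z_j|$ are at least $d/C_s$, so all three are at least $d^2/C_s$. In each case the required bounds follow on differentiating the monomials.
\end{proof}

We will compare $u_s$ with a function which has slightly stronger poles and is uniformly strictly psh.

\begin{lemma}\label{lem:barrier}
There are $\epsilon>0$ and psh functions $v_s$ on $\C^3$ such that $v_s-P(\xi)$ is periodic, $v_s-\epsilon|w|^2$ is psh, and
$$v_s\leq u_s+\frac{\epsilon}{s}\log d+C_s\qquad\text{on }\C^3\setminus S.$$
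\end{lemma}

\begin{proof}
Choose $\epsilon_1>0$ such that $\alpha_1=\alpha-\epsilon_1(\beta+[E])$ is K\"ahler on one member of the family. Since $H^{2,0}=0$, it is a positive combination of the classes of ample line bundles on that member. These extend to the whole family, because $\cH$ is Stein and contractible and $H^1(\mathcal O)=H^2(\mathcal O)=0$ on the fibres. Suitable powers of them have sections on all nearby fibres, and hence on all fibres by Grauert's semicontinuity theorem. Thus $\alpha_1$ contains a closed positive current $\Theta_s$ on every $X_s$.

Write $\Theta_s+\epsilon_1\eta+\epsilon_1[E]=\omega_s+\ddb\chi_s$, and set $v_s=u_s+s^{-1}\pi^*\chi_s$. Then $v_s-\epsilon_1P(\xi)$ is psh off $S$, and extends as a psh function across it. If $\sigma$ is the canonical section of $\mathcal O(E)$, measured in a smooth metric, then $\chi_s-\frac{\epsilon_1}{2\pi}\log|\sigma|^2$ is quasi-psh and so bounded above. Finally $|\sigma|\leq C_sd$, since the ideal of $E$ is generated by functions which vanish along $S$. Any sufficiently small $\epsilon$ now has the required properties.
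\end{proof}

We add constants so that $\sup(u_s-P)=\sup(v_s-P)=0$. These suprema are attained in a fixed compact set. By compactness of psh functions, we may assume that $u_s$ and $v_s$ converge in $L^1_{\mathrm{loc}}$ and almost everywhere to psh functions. As the real periods tend to zero, the limits are invariant under real translations. They are therefore convex functions $U(\xi)$ and $V(\xi)$. Moreover $V-\epsilon|\xi|^2$ is convex, since $\ddb|\xi|^2\leq\ddb|w|^2$. Hartogs' lemma gives
\begin{equation}\label{eq:hartogs}
u_s(w)\leq U(\xi)+o(1),
\end{equation}
uniformly for $\xi$ in compact sets. The difficulty lies in obtaining a matching lower bound.

\subsection{Regularisation}

With $\delta_0$ as in Theorem \ref{thm:savin}, we fix
$$\delta=\delta_0/2,\qquad a=\delta\epsilon,\qquad \Phi_s=(1-\delta)u_s+\delta v_s,\qquad F=(1-\delta)U+\delta V.$$
Let $\Phi_{s,r}(w)$ be the average of $\Phi_s$ over the ball $B(w,r)$, and define
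$$\Psi_s(w)=\inf_{0<r\leq1/s}\Big(\Phi_{s,r}(w)-\frac{a}{4s}\log(rs)\Big).$$

\begin{lemma}\label{lem:regularise}
The functions $\Psi_s$ have the following properties:
\begin{enumerate}[(i)]
\item there is an open set $O\subset\R^3$ of full measure such that $\Psi_s(w)\to F(\xi)$ uniformly for $\xi$ in compact subsets of $O$;
\item $\Psi_s-P(\xi)$ is periodic, and $\Psi_s-a|w|^2$ is psh for large $s$;
\item for fixed $s$, we have $u_s-\Psi_s\to+\infty$ as $d\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\bar\Phi_s(\xi)$ be the maximum of $\Phi_s$ over $\R^3+i\xi$. This is a convex function. It converges to $F$ in $L^1_{\mathrm{loc}}$, by Hartogs' lemma and the inequality $\bar\Phi_s\geq\Phi_s$, and hence locally uniformly.

Let $F$ be differentiable at $\xi_1$, and put $\theta=a/1024$. By convergence of subgradients \cite[Theorem 24.5]{Rockafellar}, the function $\bar\Phi_s(\xi)-\nabla F(\xi_1)\cdot\xi$ is $\theta$-Lipschitz on a fixed ball about $\xi_1$ for all large $s$. Take $w$ with $\xi=\Im w$ in the ball of half the radius. For large $s$, the superharmonic function
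$$h(w')=\frac{4\theta}{s}+\bar\Phi_s(\xi)+\nabla F(\xi_1)\cdot(\Im w'-\xi)-\Phi_s(w')$$
is nonnegative on $B(w,4/s)$. By periodicity it takes the value $4\theta/s$ at some $w_1$ with $|w_1-w|<1/s$. Since
$$B(w,1/s)\subset B(w_1,2/s)\subset B(w,4/s),$$
its average over $B(w,1/s)$ is at most $2^6h(w_1)=a/(4s)$. Its average over $B(w,e/s)$ is nonnegative. Thus
$$\Phi_{s,e/s}(w)-\Phi_{s,1/s}(w)\leq\frac a{4s},\qquad |\Phi_{s,1/s}(w)-\bar\Phi_s(\xi)|\leq\frac a{4s}.$$
As $\Phi_{s,r}(w)$ is convex in $\log r$, the first inequality bounds its slope by $a/(4s)$ for $r\leq1/s$. So $\Psi_s(w)=\Phi_{s,1/s}(w)$, and the second inequality gives uniform convergence near $\xi_1$. This proves (i), since $F$ is differentiable almost everywhere.

(ii) Translation by a period changes $\Phi_s$ and $P$ by the same affine function. Averaging over balls preserves affine functions, which gives periodicity. The function $\Phi_s-a|w|^2$ is psh, so its average over $B(w,|e^\zeta|)$ is psh in $(w,\zeta)$. The corresponding average of $|w|^2$ is $|w|^2+\frac34|e^\zeta|^2$. Hence $\Phi_{s,|e^\zeta|}(w)-a|w|^2$ is psh in $(w,\zeta)$, and Theorem \ref{thm:kiselman} applies. The infimum is not identically $-\infty$ by (i).

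(iii) For small $d=d(w)$ we take $r=d^2$. By the gradient bound of Lemma \ref{lem:potential}, the oscillation of $u_s-P$ on $B(w,r)$ is at most $C_s$. Lemma \ref{lem:barrier} then gives $\Phi_{s,r}(w)\leq u_s(w)+\frac as\log d+C_s$. Therefore
$$\Psi_s(w)\leq u_s(w)+\frac a{2s}\log d+C_s.\qedhere$$
\end{proof}

\subsection{A region of bounded geometry}

We next obtain the lower bound near one well-chosen point.

\begin{proposition}\label{prop:pinch}
After passing to a subsequence, there is a point $\xi_0\notin\Sigma$ at which $U$ has a second order Taylor expansion, with the following property. If $\ell$ is the affine function tangent to $U$ at $\xi_0$, then
\begin{equation}\label{eq:pinch}
(1-\delta)(U-\ell)(\xi)-o(1)\leq u_s(w)-\ell(\xi)\leq(U-\ell)(\xi)+o(1)
\end{equation}
as $s\to\infty$, uniformly for $\xi=\Im w$ in a neighbourhood of $\xi_0$.
\end{proposition}

\begin{proof}
The upper bound is \eqref{eq:hartogs}. For the lower bound, note that $u_s-\Psi_s$ is periodic and lower semicontinuous off $S$, and tends to $+\infty$ along $S$. It therefore has a finite minimum $M_s$. Choose $0<d_s<1/s$ such that it exceeds $M_s+a$ where $0<d\leq d_s$, and let $K_s=\{d\geq d_s\}$.

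The radial mollifications of $\Psi_s$ decrease to $\Psi_s$. By compactness we can choose one, $\Psi_s'$, of radius less than $1/s$, such that $g_s=u_s-\Psi'_s$ exceeds $M_s+a$ on $\{d=d_s\}$. The functions $\Psi_s'$ still satisfy (i) and (ii) of Lemma \ref{lem:regularise}. Let $w_s$ minimise the smooth periodic function $g_s$ on $K_s$, so that $g_s(w_s)\leq M_s$. We may take the $w_s$ to be bounded. Put
$$G_s(w)=g_s(w)+a|w-w_s|^2.$$

For $p\in\R^6$ with $|p|\leq a/2$, consider the points minimising $G_s(w)-p\cdot(w-w_s)$ on $K_s\cap\bar B(w_s,1)$. Let $Z_s$ be the compact set of all such points as $p$ varies. Comparison with the value at $w_s$ shows that any $w\in Z_s$ has $|w-w_s|\leq1/2$ and $g_s(w)\leq M_s+a/4$. So $w$ is an interior minimum, where $\nabla G_s=p$ and $D^2G_s\geq0$.

Since $\Psi_s'-a|w|^2$ is psh, on $Z_s$ we have
$$0\leq((G_s)_{j\bar k})\leq((u_s)_{j\bar k}).$$
The determinant of a nonnegative real quadratic form is at most that of its Hermitian part, by concavity of $\det^{1/6}$. Hence $\det D^2G_s\leq C\kappa^2$ on $Z_s$. As $\nabla G_s(Z_s)$ contains the ball of radius $a/2$, the area formula bounds the measure of $Z_s$ below by a positive constant.

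The $Z_s$ lie in a fixed bounded set, so the points belonging to infinitely many of them form a set of positive measure. Using Alexandrov's theorem, we choose such a point $w_0$ so that $\xi_0=\Im w_0$ lies in $O\setminus\Sigma$, the function $U$ has a second order expansion at $\xi_0$, and $u_s(w_0)\to U(\xi_0)$. We pass to a subsequence with $w_0\in Z_s$. The minimising property gives
$$g_s(w)\geq g_s(w_0)+p_s\cdot(w-w_0)-a|w-w_0|^2\qquad\text{on }K_s\cap B(w_0,1/2),$$
for vectors $p_s$ with $|p_s|\leq2a$, which we may assume converge.

If $\xi=\Im w$ lies in a small fixed neighbourhood of $\xi_0$, then $w\in K_s$ for large $s$. By periodicity we may also suppose that $|\Re(w-w_0)|\leq1/s$. Since $\Psi'_s\to F$ uniformly there, we obtain
$$u_s(w)\geq U(\xi_0)+F(\xi)-F(\xi_0)+p'\cdot(\xi-\xi_0)-a|\xi-\xi_0|^2-o(1)$$
for some $p'\in\R^3$. The function $\delta V(\xi)-a|\xi-\xi_0|^2$ is convex, so has a supporting plane at $\xi_0$. Thus for some $b\in\R^3$,
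$$u_s(w)\geq U(\xi_0)+(1-\delta)(U(\xi)-U(\xi_0))+b\cdot(\xi-\xi_0)-o(1).$$
Together with \eqref{eq:hartogs} this gives $\delta(U(\xi)-U(\xi_0))\geq b\cdot(\xi-\xi_0)$ near $\xi_0$. So $b=\delta\nabla U(\xi_0)$, and the last display is the required lower bound.
\end{proof}

\begin{proposition}\label{prop:region}
Along a subsequence, there are a ball $D\subset\R^3\setminus\Sigma$ and a constant $C$ such that on $\R^3+iD$ we have
$$C^{-1}I\leq((u_s)_{j\bar k})\leq CI,\qquad \|(u_s)_{j\bar k}\|_{C^2}\leq C.$$
\end{proposition}

\begin{proof}
Take $\xi_0$ and $\ell$ from Proposition \ref{prop:pinch}, and let $H\geq0$ be the Hessian of $U$ at $\xi_0$. We first claim that
\begin{equation}\label{eq:det}
(1-\delta)^3\det H\leq\kappa\leq\det H.
\end{equation}
For a real symmetric matrix $H'$, consider
$$u_s(w)-\ell(\xi)-\tfrac12H'(\xi-\xi_0,\xi-\xi_0)$$
on the set $|\xi-\xi_0|\leq r$, which is compact modulo real periods.

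If $\det H<\kappa$, choose $H'>H$ with $\det H'<\kappa$. By \eqref{eq:pinch}, for small $r$ and then large $s$ this function has an interior maximum. There $(4(u_s)_{j\bar k})\leq H'$, contradicting Lemma \ref{lem:potential}. In particular $H>0$. If $(1-\delta)^3\det H>\kappa$, choose $0<H'<(1-\delta)H$ with $\det H'>\kappa$. The function then has an interior minimum, where $(4(u_s)_{j\bar k})\geq H'$, again a contradiction.

Let $H_0=(\kappa/\det H)^{1/3}H$, so that $\det H_0=\kappa$ and $(1-\delta)H\leq H_0\leq H$ by \eqref{eq:det}. For $x_0\in\R^3$ and small $r>0$, define a function on the unit ball by
$$\hat u_s(\zeta)=r^{-2}(u_s-\ell)\big(x_0+i\xi_0+rH_0^{-1/2}\zeta\big).$$
It is smooth and psh, with $\det(4(\hat u_s)_{j\bar k})=1$. Since $\delta<1/2$, the Taylor expansion of $U$ and \eqref{eq:pinch} show that, for a small fixed $r$ and all large $s$,
$$\big|\hat u_s-\tfrac12|\Im\zeta|^2\big|\leq2\delta=\delta_0,$$
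uniformly in $x_0$. Theorem \ref{thm:savin} now gives the result.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=B(\xi_0,R)$ be given by Proposition \ref{prop:region}. As $\xi_0\notin\Sigma$, after shrinking $R$ independently of $s$ the map $\pi$ embeds
$$\cU=(\R^3/s^{-1}\Z^3)\times D$$
in $X_s$, with closure disjoint from $E$. The group $H_3(\cU,\Z)$ is generated by $[T]$. We let $\cU'\subset\cU$ be the set where $|\xi-\xi_0|<R/2$.

We use the Ricci-flat metric $s^{-1}\omega_s$. On $\cU$ it is uniformly equivalent to the Euclidean metric, with coefficients uniformly bounded in $C^2$. By Lemma \ref{lem:potential} its normalised holomorphic volume form is a fixed multiple of $dw_1\wedge dw_2\wedge dw_3$, so
$$0<\Big|\int_T\Omega\Big|\leq Cs^{-3}.$$
After doubling the constants, these bounds also hold for all sufficiently small deformations of $(X_s,\alpha)$, with the metric scaled by $s^{-1}$. The rest of the argument uses only these bounds.

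Suppose that $L$ is as in the statement, with $|\mu|<1$. By \eqref{eq:calibration} we have $\mu\neq0$ and
\begin{equation}\label{eq:small}
\Vol(L)\leq Cs^{-3}.
\end{equation}
As $\mu$ is not an integer, $L$ is not contained in $\cU$. Being connected, it contains for each integer $0\leq j\leq sR/4$ a point of $\cU$ with $|\xi-\xi_0|=R/2+j/s$. The Euclidean balls of radius $1/(3s)$ about these points are embedded in $\cU$ and pairwise disjoint.

Since $L$ is minimal, the monotonicity formula and the bounds on the metric show that each of these balls contains volume at least $cs^{-3}$ of $L$, for a fixed $c>0$. Thus $\Vol(L)\geq cRs^{-2}/4$, which contradicts \eqref{eq:small} for large $s$.
\end{proof}

\begin{corollary}\label{cor:degree}
In the setting of Theorem \ref{thm:main}, suppose that $[T]$ is divisible by $m$. For large $s$, let $f$ be a special Lagrangian fibration of $(X_s,\alpha)$, or of a sufficiently small deformation, with fibre class in $\Q[T]$. Then the degree of $f$ on any integral $3$-cycle is zero or at least $m$ in absolute value. If $m\geq2$, then $f$ has no continuous section.
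\end{corollary}

\begin{proof}
By density, some fibre $L$ over $B_0$ meets $\cU'$, so $[L]=\mu[T]$ with $|\mu|\geq1$. For an integral $3$-cycle $Z$ we have $Z\cdot[L]=\mu\,Z\cdot[T]$, and $Z\cdot[T]\in m\Z$.
\end{proof}

\section{Examples and applications}

It remains to find admissible groups satisfying the hypotheses of both Lemma \ref{lem:pi1} and Lemma \ref{lem:divisible}.

\subsection{A large complex structure limit without sections}

Let $r_j$ be the involution of $A_\tau$ which fixes $z_j$ and changes the sign of the other two coordinates. Consider also the translations by
$$t_1=\Big(0,\frac{\tau_2}2,\frac{\tau_3}2\Big),\qquad t_2=\Big(\frac12,0,\frac{\tau_3}2\Big),\qquad t_3=\Big(\frac12,\frac{\tau_2}2,0\Big).$$
These form the group
$$G=\{1,r_1,r_2,r_3\}\times\{1,t_1,t_2,t_3\}\cong(\Z/2)^4.$$
Each $t_j$ acts nontrivially on the $y$-torus, and stabilisers in $A$ inject into the first factor. So $G$ is admissible, and $\cH=\HH^3$.

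\begin{proposition}\label{prop:example}
For this group, $X_\tau$ is simply connected, $h^{2,1}(X_\tau)=3$, and $[T]$ is divisible by two. The point $(i\infty,i\infty,i\infty)$ is a large complex structure limit with $W_0=\Q[T]$.
\end{proposition}

\begin{proof}
The group $\Gamma$ is generated by the linear maps $r_j$ and by the translations by $t_1,t_2$ and the periods of the three elliptic curves. Each of these vectors has some coordinate $z_j$ equal to zero, and the composite of the translation with $r_j$ then has a fixed point. Thus $X_\tau$ is simply connected by Lemma \ref{lem:pi1}.

Let $y_*=(1/4,0,1/4)$. Elements with linear part $r_2$ or $r_3$ send $y_1$ to $-y_1$, so do not fix $y_*$. The only nontrivial element which does is
$$t_2r_1\colon z\mapsto\Big(z_1+\frac12,\ -z_2,\ -z_3+\frac{\tau_3}2\Big),$$
which acts freely on $A_\tau$. So $[T]$ is divisible by two by Lemma \ref{lem:divisible}.

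We next compute $H^3$. The nontrivial elements with fixed points are the $r_j$ and the $t_jr_j$. A curve $E_{\tau_1}\times\{(p_2,p_3)\}$ fixed by $r_1$ is preserved by $r_2$. One fixed by $t_1r_1$ has $2p_3=\tau_3/2$, so is preserved by $t_2r_2$. In both cases the induced involution of the curve has linear part $-1$, so the image of the curve in $A_\tau/G$ is rational. The same argument applies to the other indices. Every component of $E$ is therefore a rational surface, and has $b_3=0$.

A class on $X_\tau$ vanishing on each component of $E$ vanishes on $E$ \cite[Proposition 8.2.7]{Deligne}. Thus the second map in the exact sequence
$$H^3(A_\tau/G,\Q)\to H^3(X_\tau,\Q)\to H^3(E,\Q)$$
is zero. The first is injective, so
\begin{equation}\label{eq:H3}
H^3(X_\tau,\Q)=H^3(A_\tau,\Q)^G=H^1(E_{\tau_1},\Q)\otimes H^1(E_{\tau_2},\Q)\otimes H^1(E_{\tau_3},\Q).
\end{equation}
Hence $h^{2,1}=3$. The period map of \eqref{eq:H3} is an immersion, so the family is locally complete.

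The construction uses only three elliptic curves with chosen $2$-torsion points. It thus descends to an algebraic family over the product of three modular curves of level four, and we consider the product of their cusps at $i\infty$. The $j$th local monodromy acts on the $j$th factor of \eqref{eq:H3} by a nontrivial unipotent transformation, and trivially on the others. The graded pieces of the weight filtration therefore have dimensions $1,3,3,1$, in weights $0,2,4,6$.

The line $W_0$ is spanned by $dy_1\otimes dy_2\otimes dy_3$, so equals $\Q[T]$ as in Lemma \ref{lem:W0}. Replacing one $dy_k$ by $dx_k$ gives a basis of $W_2/W_0$, and $N_j$ is nonzero on precisely the $j$th basis vector. This verifies Definition \ref{def:lcsl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intromain}]
We use the family of Proposition \ref{prop:example}. By Demailly--P\u aun \cite[Theorem 0.9]{DP}, and since $H^{2,0}=0$, the K\"ahler cone of $X_\tau$ is constant outside a countable union of proper analytic subsets of $\HH^3$. A class $\alpha$ which is K\"ahler on one fibre is K\"ahler on an open set of fibres, and hence on all fibres outside this union.

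The union meets the totally real set $i\R^3_{>0}$ in a null set. By Fubini's theorem there is therefore a $\lambda$ such that $\alpha$ is K\"ahler on $X_{is\lambda}$ for almost every $s>0$. The result follows from Corollary \ref{cor:degree} with $m=2$.
\end{proof}

\subsection{Dihedral quotients}

We finish with the examples of higher divisibility.

\begin{proof}[Proof of Theorem \ref{introdihedral}]
For $m=2,3,4,6$, let $Q$ be the root lattice of $A_1\times A_1$, $A_2$, $B_2$ or $G_2$ respectively. Let $\gamma_1,\gamma_2$ be simple roots, with reflections $\rho_1,\rho_2$. The Weyl group $G$ is dihedral of order $2m$. We let it act on $E_\tau\times(E_\tau\otimes Q)\cong E_\tau^3$ by
$$\rho_1(z,z')=(-z,\rho_1z'),\qquad \rho_2(z,z')=\Big(-z+\frac1m,\rho_2z'\Big).$$
This defines an action, as $\rho_2\rho_1$ translates $z$ by $1/m$ and so has order $m$.

The linear parts form a faithful representation in $\SL_3(\Z)$ with no invariant vector. The rotation subgroup acts freely, so all stabilisers have order at most two. Thus $G$ is admissible, and we obtain a maximal degeneration by Lemma \ref{lem:W0}.

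The displayed formulas define lifts of $\rho_1,\rho_2$ to $\C^3$ having fixed points. The composite of the lift of $\rho_j$ with a translation in its $(-1)$-eigenspace also has a fixed point. This eigenspace contains $(\Z+\tau\Z)(1,0)$ and $(\Z+\tau\Z)(0,\gamma_j)$. As the simple roots generate $Q$, these vectors generate the period lattice. So $X_\tau$ is simply connected by Lemma \ref{lem:pi1}.

The stabiliser of $y_*=(1/4,0)$ is the rotation subgroup, which has order $m$ and acts freely. Lemma \ref{lem:divisible} gives (i). By \cite[Theorem 0.9]{DP} as above, a class which is K\"ahler on one member is K\"ahler on $X_{is}$ for all but countably many $s>0$. Corollary \ref{cor:degree}, with $\lambda=(1,1,1)$, then gives (ii).
\end{proof}

\end{document}
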